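\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Rs}{\mathrm{R}}
\newcommand{\Ms}{\mathrm{M}}
\newcommand{\JS}{\mathit{JS}}
\newcommand{\keep}{\mathrm{keep}}
\newcommand{\reset}{\mathrm{reset}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\mult}{\mathrm{mult}}

\title{The Price of \textsc{Reset}: Sharp Bounds for Turning\\
Cyclic Proofs into Reset Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leigh and Wehr showed that a cyclic proof satisfying a global trace condition
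can be unfolded into a reset proof, whose soundness is checked one cycle at a
time. We determine the cost of this translation.

We give a reset proof system in which, for the usual trace conditions, a proof
of size $n$ with $K$ trace values per sequent becomes a graph of size at most
$nB(K)$ and a cyclic tree of size at most $2^{nB(K)}$. Here
$B(K)\approx(0.53K)^K$ is the number of ordered partitions of a $K$-element set,
whereas determinising B\"uchi automata costs about $(1.65K)^K$. In both bounds
$B(K)$ is optimal up to a factor $K^{O(\sqrt K)}$. The lower bounds apply to a
class of systems which includes that of Leigh and Wehr. We also exhibit sequents
of the modal $\mu$-calculus with cyclic proofs of linear size whose
Jungteerapanich--Stirling proofs are all of doubly exponential size.
\end{abstract}

\tableofcontents

\section{Introduction}

A cyclic derivation is a finite graph of inferences. It is usually accepted as a
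proof when it satisfies a \emph{global trace condition}: along each infinite
path, some quantity can be followed which decreases infinitely often.
\emph{Reset proofs}, which go back to Jungteerapanich~\cite{Ju} and
Stirling~\cite{St}, record the relevant information in annotations, so that only
the simple cycles of the graph need to be inspected.

Leigh and Wehr~\cite{LW} proved that this exchange is available in great
generality. To each cyclic proof system $\RR$ whose trace condition is given by
an activation algebra they associate a reset system $\Rs(\RR)$, and they show
that every $\RR$-proof unfolds to an $\Rs(\RR)$-proof. Such unfoldings are now
used as the first step in translating cyclic proofs into proofs by
induction~\cite{GO}. The theorem does not say how large the reset proof is, or
how large it has to be. Its proof runs a deterministic automaton along the
derivation. With $K$ trace values per sequent, the best general determinisation
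procedure has about $(1.65K)^K$ states~\cite{Sch}, and as a determinisation
procedure it cannot be improved~\cite{CZ}.

In this article we show that the cost is governed by a different quantity. Let
$B(K)$ be the number of ordered partitions of a $K$-element set, the $K$th
\emph{ordered Bell number}:
\[
  B(K)\sim\frac{K!}{2(\ln2)^{K+1}}
  =\Bigl(\frac{(1+o(1))K}{e\ln 2}\Bigr)^{K},
  \qquad \frac1{e\ln2}=0.5307\ldots
\]
We construct a sound and complete reset system $\Ms(\RR)$ for every activation
algebra. Suppose first that the algebra is linearly ordered, as it is in all
applications in~\cite{LW}. Then a proof of size $n$ has a reset proof of size at
most
\[
  n\,B(K)\quad\text{as a graph},\qquad\qquad
  2^{\,n\,B(K)}\quad\text{as a tree with back edges},
\]
the latter being the format of~\cite{LW}. For $n$ large in terms of $K$, we prove
lower bounds of the same two forms with $B(K)K^{-O(\sqrt K)}$ in place of $B(K)$.
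They hold for $\Ms(\RR)$ and for $\Rs(\RR)$, and they concern all reset proofs of
the endsequent. In particular, the constant $1/(e\ln2)$ is exact.

For an arbitrary algebra the upper bounds acquire a factor of at most $m^K$ next
to $B(K)$, with $m$ depending only on the algebra. We do not determine the exact
constant in that case. We do show that, for every algebra and all $n\ge22$, the
optimal factor is $2^{K\log_2K\pm O(K)}$.

\section{Outline of the article}

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:marks}
introduces \emph{marks}, which replace the Safra boards of~\cite{LW}. A mark
watches a set of trace values and records which of them have progressed.

The system $\Ms(\RR)$ is defined in Section~\ref{sec:reset}. Its completeness
proof uses no automata. It relies on the given proof to tell which sets of trace
values can never die out, and it resets a mark as soon as the values that have
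progressed form such a set. This early reset brings the count down to $B(K)$.

Section~\ref{sec:lower} contains the lower bounds. We isolate the one property
of reset proofs that they need (Section~\ref{sec:anchors}) and a counting
principle (Section~\ref{sec:traps}). We then build proofs in which the
annotations are forced to remember a permutation (Section~\ref{sec:perm}) or an
ordered partition (Section~\ref{sec:part}) of the trace values.
Section~\ref{sec:mu} transfers the first construction to the modal
$\mu$-calculus, and Section~\ref{sec:concl} discusses related work and what
remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cyclic Proof Systems}

Graphs are finite directed multigraphs. Paths may repeat vertices unless they are
called simple. A strongly connected subgraph is understood to contain an edge.
The \emph{size} of a graph is one more than its number of edges. A rooted graph
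is a \emph{cyclic tree} if it has a spanning tree, directed away from the root,
such that every other edge leads to its own source or to an ancestor of it. These
other edges are the \emph{back edges}.

A \emph{derivation system} $\RR$ is a set of rules, each with a conclusion and a
finite list of premises. A \emph{preproof} is a rooted graph whose vertices are
reachable from the root and labelled by rules. Each vertex has one outgoing edge
for each premise of its rule, leading to a vertex with that conclusion. The
assumption-free preproofs of~\cite{LW} become exactly our cyclic trees when each
bud is identified with its companion, and their number of nodes is our size.

\begin{fact}\label{f:stack}
Let $Z$ be a strongly connected subgraph of a cyclic tree and $z$ a vertex of $Z$
of least depth. On a path in $Z$ starting at $z$, every back edge leads to a
vertex which the path has already visited.
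\end{fact}
\begin{proof}
By induction along the path, the tree path from $z$ to the current vertex
consists of visited vertices. A back edge in $Z$ leads to an ancestor of depth at
least that of $z$, hence to a vertex of this tree path.
\end{proof}

So a simple cycle of a cyclic tree consists of a tree path and one back edge.
These are the companion-to-bud cycles on which reset conditions are imposed.

A graph $H$ \emph{covers} $G$ if there is a homomorphism $H\to G$ which is onto
and is bijective on the edges leaving each vertex. All labels of $G$ are then
pulled back to $H$. If $G$ is a preproof, the part of $H$ reachable from a vertex
over the root is a preproof with the same infinite unravelling.

\begin{lemma}\label{l:unfold}
A preproof $H$ with $E$ edges is covered by a cyclic tree of size at most $2^E$
whose simple cycles are mapped to simple cycles of $H$.
\end{lemma}
\begin{proof}
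Take as vertices the simple paths from the root. Extending such a path by an edge
either gives a simple path, which yields a tree edge, or returns to the end of a
unique prefix, which yields a back edge. The size is the number of paths from the
root that are simple except possibly for their last vertex. Each of these is
determined by its set of edges. The claim on cycles follows from
Fact~\ref{f:stack}.
\end{proof}

\subsection{Trace Graphs}

An \emph{activation algebra} $\Aa$ is a finite join-semilattice with least
element $0$ and a distinguished element $\alpha\ne0$ \cite{AW,LW}. Let
$c_0,\dots,c_{m-1}$ be the maximal elements strictly below $\alpha$. If $\Aa$ is
linearly ordered then $m=1$. Say that $a\in\Aa$ \emph{has colour} $i$ if
$a\le\alpha$ and $a\not\le c_i$. Thus $0$ has no colour and $\alpha$ has all of
them.

A \emph{trace graph} has a finite set $X_v$ of \emph{trace values} at each vertex
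$v$ and a relation $\tau_e\subseteq X_v\times\Aa\times X_w$ on each edge
$e\colon v\to w$. Its \emph{width} is $\max_v|X_v|$. A \emph{trace} along a path
$e_0e_1\ldots$ is a sequence of triples $(x_t,a_t,x_{t+1})\in\tau_{e_t}$, and the
$a_t$ are its \emph{labels}. An infinite trace is \emph{progressing} if all its
labels are $\le\alpha$ and every colour occurs infinitely often. The graph is
\emph{valid} if every infinite path has a tail with a progressing trace.

A join of elements $\le\alpha$ equals $\alpha$ exactly when all colours occur
among them. A trace is therefore progressing if and only if it splits into finite
pieces with join $\alpha$, so validity is the global trace condition
of~\cite{LW}. A \emph{trace interpretation} of $\RR$ assigns a finite set to each
sequent and a relation to each premise of each rule. It turns preproofs into
trace graphs, and the valid ones are the \emph{$\RR$-proofs}.

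Finally, let $B_m(k)$ be the sum of $m^{\text{number of blocks}}$ over the
ordered partitions of a $k$-element set, with $B_m(0)=1$. This is non-decreasing
in $k$, and $B(k)=B_1(k)\le B_m(k)\le m^kB(k)$.

\section{Marks}\label{sec:marks}

For $\tau\subseteq X\times\Aa\times Y$ and $S\subseteq X$, let $\tau[S]$ be the
set of $y$ such that $(x,a,y)\in\tau$ for some $x\in S$ and $a\le\alpha$. Let
$\tau_i[S]$ be the set of those $y$ for which $a$ can be chosen with colour $i$.

\begin{definition}
A \emph{mark} on $X$ is a triple $(S,C,i)$ with $C\subsetneq S\subseteq X$ and
$i\in\mathbb Z/m$. With respect to $\tau$, a mark $(S',C',i')$ on $Y$ is
\begin{itemize}
\item a \emph{continuation} of it if $S'\subseteq\tau[S]$,
  $C'\subseteq\tau[C]\cup\tau_i[S]$ and $i'=i$;
\item a \emph{reset} of it if $S'\subseteq\tau[C]\cup\tau_i[S]$,
  $C'=\emptyset$ and $i'=i+1$.
\end{itemize}
\end{definition}

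\begin{lemma}\label{l:marks}
Suppose each vertex of a finite path carries a mark which, after the first, is a
continuation or a reset of the previous one. Then each element of the last set
$S$ is the end of a trace along the path which stays in the sets $S$ and has
labels $\le\alpha$. If the first mark is $(S,\emptyset,i)$ and the last edge is
the only reset, the trace can be chosen to contain colour $i$.
\end{lemma}
\begin{proof}
The first claim holds because $S'\subseteq\tau[S]$ in both cases. For the second,
induction along the continuations shows that each element of each set $C$ ends
such a trace containing colour $i$. The same then holds for
$\tau[C]\cup\tau_i[S]$ on the last edge.
\end{proof}

Suppose each edge $e$ of a graph carries a number $\keep(e)$ and a set
$\reset(e)$ of positive integers. Call $j$ an \emph{invariant} of a subgraph if
$j\le\keep(e)$ for all of its edges and $j\in\reset(e)$ for at least one.

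\begin{lemma}\label{l:inv}
If every simple cycle has an invariant, then so does every strongly connected
subgraph.
\end{lemma}
\begin{proof}
Take an edge $e$ of the subgraph with $\keep(e)$ least. It lies on a simple cycle
within the subgraph, and an invariant of that cycle is one of the subgraph.
\end{proof}

\begin{definition}\label{d:marking}
A \emph{marking} of a trace graph assigns to each vertex $v$ a list of marks on
$X_v$, its \emph{control}. To each edge $e$ it assigns a number $\keep(e)$, at
most the length of the controls at both ends, and a set
$\reset(e)\subseteq\{1,\dots,\keep(e)\}$. For $j\le\keep(e)$, the $j$th mark at
the target must be a reset of the $j$th mark at the source if $j\in\reset(e)$,
and a continuation of it otherwise. A \emph{reset marking} is a marking in which
every simple cycle has an invariant.
\end{definition}

\section{Reset Proof Systems}\label{sec:reset}

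Fix a derivation system $\RR$ with a trace interpretation over $\Aa$.

\begin{definition}
The sequents of $\Ms(\RR)$ are pairs $\Gamma;\Theta$ of an $\RR$-sequent and a
control on its trace values. A rule of $\Ms(\RR)$ is a rule of $\RR$ with
controls on its conclusion and premises, and with data $\keep$ and $\reset$ for
each premise, subject to the constraints of Definition~\ref{d:marking}. A
preproof of $\Ms(\RR)$ is a \emph{proof} if each of its simple cycles has an
invariant.
\end{definition}

Thus an $\Ms(\RR)$-proof of $\Gamma$ is an $\RR$-preproof of $\Gamma$ with a
reset marking.

\subsection{Soundness}

\begin{theorem}[Soundness]
Erasing the annotations of an $\Ms(\RR)$-proof gives an $\RR$-proof.
\end{theorem}
\begin{proof}
The edges which an infinite path uses infinitely often form a strongly connected
subgraph. It has an invariant $j$ by Lemma~\ref{l:inv}. Take a tail of the path
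within this subgraph, cut it after each reset of the $j$th mark, and let
$(S^t,\emptyset,i+t)$ be that mark at the $t$th cut. By Lemma~\ref{l:marks}, each
element of $S^{t+1}$ is reached from $S^t$ by a trace with labels $\le\alpha$
containing colour $i+t$. The sets $S^t$ are finite and non-empty, so K\"onig's
lemma joins such pieces into a progressing trace.
\end{proof}

\subsection{Completeness and proof size}

A \emph{region} of a trace graph is a family $R$ of sets $R(v)\subseteq X_v$. A
trace is \emph{confined} to $R$ if its labels are $\le\alpha$ and its value at
each vertex $v$ lies in $R(v)$.

\begin{lemma}\label{l:main}
Let $R_1,\dots,R_p$ be regions of a trace graph $G$ such that every infinite path
has a tail with a progressing trace confined to one of them. Then some cover of
$G$ has a reset marking and has at most $\prod_lB_m(|R_l(v)|)$ vertices over each
vertex $v$. Its controls have length at most $N=\max_v\sum_l|R_l(v)|$.
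\end{lemma}
\begin{proof}
We use induction on $N$. It suffices to treat each strongly connected component
separately. Indeed, an edge between components lies on no cycle, so its copies
may be sent to any vertex over its target, with $\keep=0$. A component without
edges needs one vertex with the empty control. So let $G$ be strongly connected
and contain an edge.

\emph{Choosing a region.} There is a region, say $R=R_1$, such that every finite
path carries a trace confined to $R$. Otherwise, choose for each $l$ a path with
no trace confined to $R_l$, and a closed path of positive length containing all
of them. Repeating it forever contradicts the hypothesis. In particular all
$R(v)$ are non-empty, so this case does not arise when $N=0$.

Call $S\subseteq R(v)$ \emph{universal} if every finite path from $v$ carries a
trace which starts in $S$ and is confined to $R$. Then $R(v)$ is universal,
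$\emptyset$ is not, and the property is closed upwards. If $S$ is universal and
$e\colon v\to w$ is an edge, then $\tau_e[S]\cap R(w)$ is universal.

\emph{The first mark.} Define a cover $G'$ of $G$. Its vertices are the tuples
$(v,S,C,i)$ with $C\subseteq S\subseteq R(v)$ and $i\in\mathbb Z/m$, where $S$ is
universal and $C$ is not. For an edge $v\to w$ with relation $\tau$, put
\[
  S'=\tau[S]\cap R(w),\qquad C'=(\tau[C]\cup\tau_i[S])\cap R(w).
\]
If $C'$ is not universal, the copy of the edge leads to $(w,S',C',i)$, which is a
continuation of $(S,C,i)$. If $C'$ is universal, it leads to
$(w,C',\emptyset,i+1)$, which is a reset. Let $G''$ be $G'$ without the edges of
the second kind.

\emph{The remaining marks.} On $G''$ replace $R$ by the two regions whose sets at
$(v,S,C,i)$ are $C$ and $R(v)\setminus S$. The hypothesis of the lemma still
holds. To see this, consider a progressing trace confined to $R$ along a path in
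$G''$, on which $i$ is constant. If the trace never meets $S$, it is confined to
$R\setminus S$. If it does, it stays in $S$, enters $C$ at its next label of
colour $i$, and stays in $C$ from then on.

As $C\ne S$, the total size of the regions has dropped at every vertex. The
induction hypothesis gives a cover $H''$ of $G''$ with a reset marking. Put the
mark $(S,C,i)$ in front of each control over $(v,S,C,i)$, and shift $\keep$ and
$\reset$ by one. For each deleted edge $g\to g'$ of $G'$, add an edge from each
vertex over $g$ to some vertex over $g'$, with $\keep=1$ and $\reset=\{1\}$. The
result is a marked cover $H$ of $G$. A simple cycle using an added edge has
invariant $1$. Any other simple cycle inherits an invariant from $H''$.

\emph{Counting.} The number of vertices of $H$ over $v$ is at most
\[
  \prod_{l>1}B_m(|R_l(v)|)\cdot
  \sum_{(S,C)} B_m(|C|)\cdot m\cdot B_m(|R(v)\setminus S|),
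\]
where $S$ ranges over the universal sets and $C$ over their non-universal
subsets. Every ordered partition of $R(v)$ has a unique block $U$ such that the
union $C$ of the earlier blocks is not universal while $S=C\cup U$ is. The
partitions giving a fixed pair $(S,C)$ consist of any ordered partition of $C$,
the block $S\setminus C$, and any ordered partition of $R(v)\setminus S$. Hence
the sum equals $B_m(|R(v)|)$.
\end{proof}

\begin{theorem}[Completeness]\label{t:upper}
For every $\RR$-proof of size $n$ and width $K$ there is an $\Ms(\RR)$-proof of
size at most $nB_m(K)$, and one of size at most $2^{nB_m(K)}$ which is a cyclic
tree. Both have controls of length at most $K$ and, with annotations erased, the
same infinite unravelling as the given proof.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l:main} to the single region $R(v)=X_v$. The cover has at most
$(n-1)B_m(K)$ edges. Its part reachable from a vertex over the root is the first
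proof, and Lemma~\ref{l:unfold} gives the second.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Anchors}\label{sec:anchors}

\begin{definition}
An \emph{anchor} for a strongly connected subgraph $Z$ of a trace graph consists
of non-empty sets $S_v\subseteq X_v$ for $v\in Z$, an edge $r$ of $Z$ and a
number $s$ such that:
\begin{enumerate}
\item[(A1)] for each edge $e\colon v\to w$ of $Z$ and each $y\in S_w$ there is
  $(x,a,y)\in\tau_e$ with $x\in S_v$;
\item[(A2)] if a finite path in $Z$ uses $r$ at least $s$ times, each element of
  the last set $S$ is the end of a trace along the path which stays in the sets
  $S$ and has a non-zero label.
\end{enumerate}
A trace graph is \emph{anchored} if each strongly connected subgraph has an
anchor.
\end{definition}

We recall what is needed about $\Rs(\RR)$ from \cite[Sections 4 and 5]{LW}. A
sequent carries a list of \emph{chips}, its control, and \emph{stacks} of these
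chips on squares $(x,a)\in X\times\Aa$. Each chip occurs in some stack. A rule of
$\RR$ moves the stacks on $(x,a)$ to $(y,a\vee b)$ for each triple $(x,b,y)$. A
stack arriving at $(y,\alpha)$ receives a fresh top chip and is put on $(y,0)$.
There are three structural rules, each with one premise, and we give their edges
the identity relation $\{(x,0,x)\mid x\in X\}$. One deletes stacks, and one adds
empty stacks on squares $(x,0)$. The third, $\textsc{Reset}_\gamma$, applies when
the chip $\gamma$ is on top of no stack, and removes everything above $\gamma$.
In a proof, the controls on each simple cycle have a common prefix whose last
chip is reset on the cycle. We allow such proofs to be arbitrary graphs.

\begin{proposition}\label{p:anchored}
All proofs of $\Ms(\RR)$ and of $\Rs(\RR)$ are anchored.
\end{proposition}
\begin{proof}
Let $Z$ be strongly connected. In $\Ms(\RR)$, take an invariant $j$ of $Z$, the
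sets $S$ of the $j$th marks, an edge $r$ resetting that mark, and $s=2$.
Lemma~\ref{l:marks} gives (A1) and (A2).

In $\Rs(\RR)$, let $\keep(e)$ be the length of the longest common prefix of the
controls at the ends of $e$. Let $\reset(e)=\{j\}$ if $e$ resets the $j$th chip,
and $\reset(e)=\emptyset$ otherwise. By Lemma~\ref{l:inv}, some chip $\gamma$
lies in all controls of $Z$ and is reset on an edge $r$ of $Z$. Let $S_v$ consist
of the $x$ such that $\gamma$ lies in a stack on some square $(x,a)$ at $v$. A
stack containing $\gamma$ at the target of an edge of $Z$ descends from such a
stack at its source, which gives (A1).

Now follow such a stack backwards along a path which uses $r$ twice. The chip
$\gamma$ is on top just after the first use and is not on top just before the
second. In between, the stack therefore moved from a square $(x,a)$ along a
triple $(x,b,y)$ with $a\vee b=\alpha$. In particular $Z$ contains an edge of a
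rule of $\RR$. After such an edge no stack lies on a square $(x,\alpha)$, and no
rule changes this, so it holds throughout $Z$. Hence $a\ne\alpha$ and $b\ne0$,
which is (A2) with $s=2$.
\end{proof}

\subsection{Traps}\label{sec:traps}

\begin{definition}
A rooted trace graph $H$ \emph{follows} a trace graph $G$ if each vertex of $H$
lies over a vertex of $G$ with the same trace values, and the following hold.
\begin{enumerate}
\item Each edge of $H$ either lies over an edge of $G$, with matching ends and
  the same relation, or is \emph{silent}. A silent edge has the identity
  relation, and its ends lie over the same vertex.
\item Call the root and the targets of non-silent edges \emph{entries}. For each
  entry $h$, and each edge $e$ leaving the vertex under $h$, some path from $h$
  consists of silent edges followed by an edge over $e$.
\end{enumerate}
It is an \emph{unfolding} of $G$ if, in addition, each silent edge is the only
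edge leaving its source.
\end{definition}

In (2) we fix a shortest such path, call it a \emph{step}, and write $h\cdot e$
for its end. The \emph{sources} of the step are the sources of its edges. They
are pairwise distinct. In an unfolding, all steps from one entry have the same
sources.

A valid rooted trace graph $G$ with all vertices reachable is a proof in the
derivation system $\RR_G$ which has one sequent and one rule for each vertex of
$G$. \emph{Every proof in $\Ms(\RR_G)$ or $\Rs(\RR_G)$ is an anchored unfolding
of $G$.} Here the structural rules give the silent edges, and these form no cycle
by (A2). It therefore suffices to bound the size of anchored unfoldings.

Let $H$ follow $G$. A \emph{lift} of $G$ is a graph $D$ in which each vertex has
an outgoing edge, with a homomorphism to $G$ which is injective on the edges
leaving each vertex. A \emph{position} is a pair $(h,d)$ of an entry of $H$ and a
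vertex of $D$ over the same vertex of $G$. An edge $d\to d'$ over $e$ gives a
\emph{move} from $(h,d)$ to $(h\cdot e,d')$.

From any position one can reach a set of positions which is closed under moves
and strongly connected by them. Take such a set and replace each move from
$(h,d)$ by its step, pairing the sources of the step with $d$. The resulting
strongly connected graph of pairs is a \emph{$D$-trap}, and its projection to $H$
is its \emph{shadow}. If a $D$-trap has a position $(h,d)$ with $d$ in a smaller
lift $D'\subseteq D$, then it contains a $D'$-trap. A trap is \emph{legible} if,
on its vertices $(h,d)$, the second component is a function $d=\phi(h)$ of the
first. An edge of $D$ is \emph{doubled} if it has a parallel edge.

\begin{lemma}\label{l:count}
Let $H$ follow $G$, let $D$ be a strongly connected lift of $G$, and suppose
there is a legible $D$-trap.
\begin{enumerate}
\item $H$ has at least as many edges as $D$.
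\item If $H$ is a cyclic tree and each vertex of $D$ starts a simple path with at
  least $M$ doubled edges, then $H$ has size at least $2^{M/2-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each edge of $D$ gives a move in the trap. The last edge of the step of this
move determines the edge of $D$, through the value of $\phi$ at its source and
the edge of $G$ under it.

(2) Assume $M>2$. Let $z$ be a vertex of least depth in the shadow. It is a
source of a step of the trap; follow the rest of this step to a position
$(h_0,d_0)$. Take a simple path $\lambda$ from $d_0$ with at least $M$ doubled
edges. Deleting the vertex $\phi(z)$ from $\lambda$ leaves a subpath $\lambda'$
with at least $M/2-1$ doubled edges. Continue from $(h_0,d_0)$ along $\lambda$ up
to the start of $\lambda'$, arriving at an entry $h_1$. All vertices visited
before $h_1$ have $\phi$-values outside $\lambda'$.

Choosing among parallel edges gives at least $2^{M/2-1}$ variants of $\lambda'$.
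Their steps form distinct paths from $h_1$ in the shadow. The sources of a step
are distinct and share their $\phi$-value, and $\lambda'$ is simple. So none of
these paths returns to a vertex visited since $z$. By Fact~\ref{f:stack} they use
no back edge, and hence they end in distinct vertices.
\end{proof}

Both families of proofs below have the same shape. Given a list $\Sigma$ of
relations on a set, called \emph{letters}, and one more relation $\varepsilon$,
the graph $G_N(\Sigma,\varepsilon)$ has vertices $v_1,\dots,v_N$. It has one edge
$v_i\to v_{i+1}$ and two edges $v_{i+1}\to v_i$ for each $i<N$, all with relation
$\varepsilon$. For each letter it has a loop at $v_1$ and a loop at $v_N$, which
coincide if $N=1$. This is a cyclic tree with root $v_1$, of size
$3N-2+2|\Sigma|$ when $N\ge2$.

Our lifts will have vertices $(v_i,q)$, with the $\varepsilon$-edges leaving $q$
unchanged. Suppose $q_1,\dots,q_L$ are distinct and some letter leads from each
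to the next. From $(v_i,q_1)$ go forwards to $v_N$, pass to $q_2$, go back to
$v_1$, pass to $q_3$, and so on. This is a simple path with at least
\begin{equation}\label{e:snake}
  (N-1)\lfloor L/2\rfloor
\end{equation}
doubled edges.

\subsection{Permutations}\label{sec:perm}

Let $K\ge3$ and $P=\{0,\dots,K-1\}$. Identify a permutation $\pi$ of $P$ with the
relation consisting of $(0,\alpha,\pi(0))$ and the triples $(x,0,\pi(x))$ for
$x\ne0$. Put
\[
  \sigma=(1\;2\;\cdots\;K{-}1),\qquad \theta=(1\;2),\qquad \kappa=(0\;1).
\]
Let $G^{\mathrm{perm}}_N$ be $G_N(\Sigma,\varepsilon)$ with
$\Sigma=(\sigma,\theta,\theta,\kappa)$ and with $\varepsilon$ the relation of the
identity permutation. It is valid: an infinite path carries exactly $K$ traces,
and on each edge one of them has label $\alpha$.

For non-empty $U\subseteq P$, the lift $D_U$ has as vertices the pairs $(v_i,g)$
with $g$ a permutation of $P$ such that $g^{-1}(0)\in U$. An edge $v\to w$ with
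permutation $\pi$ leads from $(v,g)$ to $(w,\pi g)$ whenever both are vertices.
We think of $g(t)$ as the place of a \emph{token} $t$. Traces follow tokens, and
in $D_U$ only tokens in $U$ receive non-zero labels.

\begin{lemma}\label{l:perm}
If $H$ is anchored and follows $G^{\mathrm{perm}}_N$, then there is a legible
$D_{\{t\}}$-trap for some $t$.
\end{lemma}
\begin{proof}
We construct sets $P=U_K\supset\dots\supset U_1$ with $|U_j|=j$, and
$D_{U_j}$-traps $Y_K\supseteq\dots\supseteq Y_1$. Start with any $D_P$-trap.
Given $Y_j$, let $S^j$ be the sets of an anchor for its shadow. Consider the set
$g^{-1}(S^j_h)$ at a vertex $(h,(v,g))$ of $Y_j$. By (A1) it can only shrink
along edges, so it is a constant set $T_j\ne\emptyset$. Applying (A2) to a closed
path in $Y_j$ shows that each token of $T_j$ receives a non-zero label in $Y_j$.
Hence $T_j\subseteq U_j$. Choose $t_j\in T_j$.

If $j>1$, put $U_{j-1}=U_j\setminus\{t_j\}$. The trap $Y_j$ has a position with a
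token of $U_{j-1}$ at place $0$. Indeed, from any other position one can go to
$v_1$, bring such a token to place $1$ using $\sigma$, and apply $\kappa$. So
$Y_j$ contains a $D_{U_{j-1}}$-trap $Y_{j-1}$.

At each vertex $(h,(v,g))$ of $Y_1$ we have $g(T_j)=S^j_h$ for all $j$. The sets
$T_j$ separate the tokens, because $t_i\in T_i$ and $t_j\notin T_i$ for $i<j$.
Therefore $h$ determines $g$.
\end{proof}

Sawada and Williams~\cite{SW} proved that the directed Cayley graph of the
symmetric group on $\{1,\dots,k\}$ with generators $(1\;2\;\cdots\;k)$ and
$(1\;2)$ has a Hamilton path.\footnote{The side on which one multiplies is
immaterial: the reflection $i\mapsto3-i \pmod k$ conjugates each generator to its
inverse.} Consequently $D_{\{t\}}$ is strongly connected, and the $(K-1)!$
permutations with $g(t)=0$ can be listed, starting from any one of them, so that
$\sigma$ or $\theta$ leads from each to the next.

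\subsection{Ordered Partitions}\label{sec:part}

To pass from $K!$ to $B(K)$, the annotations must also be made to remember the
sizes of blocks. These sizes have to vary within one trap. This is possible
without losing validity if the blocks are arranged in a grid whose row and column
totals stay fixed.

Let $K\ge3$, let $P$ now be any set of $K-1$ elements, and put
$F=\lceil\sqrt K\rceil$. A \emph{cell} is a pair $(t,f)\in\{1,\dots,F\}^2$, with
\emph{row} $t$ and \emph{column} $f$. We write $<$ for the lexicographic order on
cells. An ordered partition of $P$ with $d$ blocks is read as a map $q$ from the
first $d$ cells to blocks. For a set $W$ of cells, $q(W)$ is the union of their
blocks. The \emph{profile} of $q$ consists of $d$ and of the number of elements
in each row and in each column. Let $Q$ be a largest class of ordered partitions
with a common profile, and let $I$ be the set of cells it uses.

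There are at most $K^{2F+1}$ profiles. Also $B(K)\le(2K-1)B(K-1)\le K^2B(K-1)$,
since a new element joins a block or forms a new one. Hence
\begin{equation}\label{e:Q}
  |Q|\ge B(K)\,K^{-2\sqrt K-5}.
\end{equation}
The partitions into singletons share a profile, so also $|Q|\ge2$.

We need a second linear order on $I$. The cell $(t,f)$ is \emph{below} $(t',f')$
if $f<f'$, or if $f=f'$ and $t>t'$. For $k\in I$, partition $I$ into
\emph{$k$-zones} as follows. Each cell $a<k$ forms a \emph{fixed} zone $\{a\}$.
In each column the remaining cells, if any, form one zone. Write $W_k$ for the
zone containing $k$. Zones are intervals for the order ``below'', and $k$ is the
highest cell of $W_k$. If $k'\ge k$, the $k'$-zones refine the $k$-zones, and
fixed $k$-zones are fixed $k'$-zones.

The trace values are the elements of $P$ and one more value $*$. For $k\in I$,
$q,q'\in Q$ and $x\in q(W_k)$, the letter $\ell(k,q,q',x)$ consists of the
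triples
\begin{align*}
  &(y,\alpha,y') &&\text{for $y\in q(W)$, $y'\in q'(W')$, where the $k$-zone $W'$
     is below the $k$-zone $W$;}\\
  &(y,0,y') &&\text{for $y\in q(a)$, $y'\in q'(a)$, where $a<k$;}\\
  &(x,\alpha,y') &&\text{for $y'\in q'(W_k)$.}
\end{align*}
Let $\Sigma$ list these letters, so $|\Sigma|\le K^2B(K)^2$. Let $\varepsilon$
consist of $(*,\alpha,*)$ and the triples $(y,0,y)$ for $y\in P$. Put
$G^{\mathrm{part}}_N=G_N(\Sigma,\varepsilon)$.

\begin{lemma}\label{l:valid}
$G^{\mathrm{part}}_N$ is valid.
\end{lemma}
\begin{proof}
On a path with finitely many letters, $*$ eventually gives a progressing trace.
On any other path we may ignore the $\varepsilon$-edges, which act as the
identity on $P$. So suppose that an infinite sequence of letters has no tail with
a progressing trace. Consider the pairs $(i,y)$ of a time and an element of $P$,
and call one smaller than another if it is reached from the other by a trace with
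a label $\alpha$. This relation is well-founded. Its rank function gives maps
$\nu_0,\nu_1,\dots$ from $P$ to the ordinals such that, for consecutive maps
$\nu,\nu'$ and each triple $(y,b,y')$ of the letter between them,
\[
  \nu'(y')\le\nu(y),\quad\text{strictly if } b=\alpha .
\]
We define a tuple $\rho(\nu)$ of ordinals, of fixed length, and show that
$\rho(\nu')$ is lexicographically smaller than $\rho(\nu)$. This is the desired
contradiction.

List the values of $\nu$ with repetitions as $\nu_{(1)}\le\dots\le\nu_{(K-1)}$.
Cut the list into $F$ consecutive runs whose lengths are the column totals of the
profile. Let $\val(t,f)$ be the $t$th largest distinct value in run $f$, and let
$\mult(t,f)$ be its multiplicity in that run; both are $0$ if there is no such
value. Then $\rho(\nu)$ is the concatenation, for $t=1,\dots,F$, of the tuples
\[
  \Bigl(\val(t,1),\ \dots,\ \val(t,F),\ \sum\nolimits_f\mult(t,f)\Bigr).
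\]
Primes will refer to $\nu'$. Let the letter be $\ell(k,q,q',x)$. Call a row
\emph{matched} if $\mult(a)=|q(a)|$ and $\mult'(a)=|q'(a)|$ for all its cells
$a$.

\smallskip\noindent\emph{Claim.} Let $a\le k$, and suppose that all rows before
that of $a$ are matched. If $a=k$, then $\val'(a)<\val(a)$. If $a<k$, then
$\val'(a)\le\val(a)$, and equality implies $\mult(a)\ge|q(a)|$ and
$\mult'(a)\le|q'(a)|$.

\smallskip
Let $J$ be the union of the blocks of $q$ at or below $a$, let $J'$ be the same
for $q'$, and put $j=|J|$ and $j'=|J'|$. The ranks $j-|q(a)|+1,\dots,j$ lie in
the run belonging to the column of $a$. As the earlier rows are matched, the
ranks above $j$ in that run are exactly those holding values greater than
$\val(a)$, and $\val(a)=\nu_{(j)}$. The same holds for $\nu'$, $q'$ and $j'$.

Suppose $a=k$. The set $(P\setminus J)\cup\{x\}$ misses only $j-1$ elements of
$P$, so it contains some $y$ with $\nu(y)\le\nu_{(j)}$. The letter contains
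$(y,\alpha,y')$ for every $y'\in J'$. Hence $\nu'_{(j')}<\nu_{(j)}$.

Suppose $a<k$. The set $(P\setminus J)\cup q(a)$ contains some $y$ with
$\nu(y)\le\nu_{(j-|q(a)|+1)}$. The letter has a triple from $y$ to every
$y'\in J'$, with label $\alpha$ when $y'\notin q'(a)$. Hence
\[
  \nu'_{(j')}\le\nu(y)\le\nu_{(j-|q(a)|+1)}\le\nu_{(j)} .
\]
If equality holds throughout, the last equality gives $\mult(a)\ge|q(a)|$.
Moreover, at least $j'-|q'(a)|$ values of $\nu'$ are then smaller than
$\val'(a)$, so $\mult'(a)\le|q'(a)|$. This proves the claim.

\smallskip
Now compare $\rho(\nu')$ with $\rho(\nu)$ row by row. Consider a row before that
of $k$, all of whose predecessors are matched. By the claim, none of its values
increases. If one decreases, we are done. Otherwise, summing over the row,
\[
  \sum\mult'(a)\le\sum|q'(a)|=\sum|q(a)|\le\sum\mult(a),
\]
because $q$ and $q'$ have the same row totals. Either the last entry for this row
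decreases and we are done, or the row is matched. If we reach the row of $k$,
then no value before $k$ increases and the value at $k$ decreases.
\end{proof}

For $k\in I$, the lift $D_k$ has vertices $(v_i,q)$ with $q\in Q$. Besides the
$\varepsilon$-edges, it has an edge from $q$ to $q'$ over each loop
$\ell(k',q,q',x)$ with $k'\ge k$. Each $D_k$ is strongly connected, and
$D_{k'}\subseteq D_k$ for $k'\ge k$.

\begin{lemma}\label{l:part}
If $H$ is an anchored unfolding of $G^{\mathrm{part}}_N$, then there is a legible
$D_{\max I}$-trap.
\end{lemma}
\begin{proof}
Choose $D_k$-traps $Y_k$ for $k\in I$, each contained in the previous one. We
write their vertices as $(h,q)$. Fix $k$, and let $S=S^k$ be the sets of an
anchor for the shadow of $Y_k$.

No $S_h$ contains $*$. Indeed, each vertex of $Y_k$ is reached within $Y_k$ by an
edge over a letter followed by silent edges and $\varepsilon$-edges. Along the
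latter the only predecessor of $*$ is $*$, and along the former it has none. So
(A1) excludes it.

For a vertex $(h,q)$ of $Y_k$, consider the highest $k$-zone $W$ such that $q(W)$
meets $S_h$. No triple on an edge of $Y_k$ leads from a $k$-zone to a higher one.
By (A1), $W$ cannot rise along an edge, so it is the same at all vertices of
$Y_k$. It follows that a trace which runs along $Y_k$, stays in the sets $S$ and
ends in the zone $W$ lies in $W$ throughout. By (A2), some such trace has a
non-zero label. Triples within a fixed $k$-zone have label $0$, so $W$ is not
fixed.

Let $(h,q)$ be a vertex of $Y_k$ and $x\in q(W_k)$. Go from $h$ along silent
edges and $\varepsilon$-edges to $v_1$, and then over the loop $\ell(k,q,q,x)$.
This path lies in $Y_k$, since $H$ is an unfolding. At its end $S$ has an element
in $W$, and this element has a predecessor in $S$ which also lies in $W$. The
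only triples of the letter within a zone that is not fixed start at $x$. So
$W=W_k$, and $x$ belongs to $S$ just before the loop. By (A1), $x\in S_h$.

The zones below $W_k$ make up the columns before that of $k$, and column $f'$ is
$W_{(1,f')}$. For $k=(t,f)$ we have therefore shown that
\[
  q(W_k)=S^k_h\setminus\bigcup_{f'<f}q(W_{(1,f')})
\]
at all vertices $(h,q)$ of $Y_k$. On $Y_{\max I}$ this holds for every $k$. By
induction on $f$, the vertex $h$ determines all the sets $q(W_k)$. The blocks of
$q$ are the successive differences of these sets within each column, so $h$
determines $q$.
\end{proof}

\subsection{The cost of the translation}

\begin{theorem}[Lower bound]\label{t:lower}
Let $\Aa$ be any activation algebra and $K\ge3$. Suppose that either
\begin{enumerate}
\item[(a)] $n\ge22$ and $\beta=(K-1)!$, or
\item[(b)] $n\ge4K^2B(K)^2+6$ and $\beta=B(K)K^{-2\sqrt K-5}$.
\end{enumerate}
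Then there is a valid cyclic tree $G$, of width $K$ and size at most $n$, such
that every anchored unfolding of $G$ has size at least $n\beta/2$, and size at
least $2^{n\beta/36-1}$ if it is a cyclic tree. In particular, these bounds hold
for all proofs in $\Ms(\RR_G)$ and in $\Rs(\RR_G)$.
\end{theorem}
\begin{proof}
Take $G^{\mathrm{perm}}_N$ in case (a) and $G^{\mathrm{part}}_N$ in case (b),
with $N$ as large as the size bound allows. In both cases $n\ge4|\Sigma|+6$, so
\[
  3(N-1)\ge n-2|\Sigma|-3\ge n/2 .
\]
Lemma~\ref{l:perm} or Lemma~\ref{l:part} gives a legible $D$-trap, where $D$ is
strongly connected and has $L$ vertices over each $v_i$. Here $L=(K-1)!$ or
$L=|Q|$, so $L\ge\max(2,\beta)$, using \eqref{e:Q}. The graph $D$ has at least
$3(N-1)L\ge n\beta/2$ edges. By \eqref{e:snake}, each of its vertices starts a
simple path with at least $(N-1)L/3\ge n\beta/18$ doubled edges. Now apply
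Lemma~\ref{l:count}.
\end{proof}

Fix $\Aa$. Let $\mathrm{graph}(n,K)$ be the least number such that, in every
system $\RR$ over $\Aa$, each sequent with a proof of size at most $n$ and width
at most $K$ has an $\Ms(\RR)$-proof of at most that size. Define
$\mathrm{tree}(n,K)$ in the same way for cyclic trees. Theorems~\ref{t:upper}
and~\ref{t:lower} combine to the main result.

\begin{corollary}\label{c:main}
For every activation algebra, all $K\ge3$ and all $n\ge22$, both
$\mathrm{graph}(n,K)$ and $\log_2\mathrm{tree}(n,K)$ are
$n\cdot2^{K\log_2K\pm O(K)}$. If $m=1$ and $n\ge4K^2B(K)^2+6$, both are
\[
  n\cdot B(K)\cdot K^{-O(\sqrt K)}
  \;=\;n\cdot\Bigl(\frac{(1+o(1))K}{e\ln2}\Bigr)^{K}.
\]
\end{corollary}

\section{The Modal $\mu$-Calculus}\label{sec:mu}

The systems $\RR_G$ leave no choice of inferences. We now show that the doubly
exponential gap also occurs in a standard logic.

Let $K_\mu$ be the cut-free one-sided cyclic calculus for the modal
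$\mu$-calculus~\cite{NW}, and let $\JS$ be the Jungteerapanich--Stirling system,
both as presented in \cite[Section 6.3]{LW}. We index the modalities by actions,
so that the modal rule infers $\langle d\rangle\Gamma,[d]\varphi$ from
$\Gamma,\varphi$. In $\JS$, which has no weakening, this rule may also discard
side formulas, and a control lists exactly the names in use. For $K_\mu$ we may
use either of the two trace interpretations of~\cite{LW}. In both, each trace
value belongs to a formula, and traces follow the ancestry of formulas.

Let $K\ge4$. Take four actions $d$, whose permutations $\pi_d$ are the letters
$\sigma,\theta,\theta,\kappa$ of Section~\ref{sec:perm}. Note that
$\pi_d(i)\le i+1$. Put $\eta_0=\nu$ and $\eta_i=\mu$ for $i>0$, and define by
downward recursion on $i<K$
\[
  \psi_i=\eta_iX_i.\bigvee_d\langle d\rangle\chi_{i,d},\qquad
  \chi_{i,d}=\begin{cases}\psi_{i+1}&\text{if }\pi_d(i)=i+1,\\
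  X_{\pi_d(i)}&\text{otherwise.}\end{cases}
\]
Let $\varphi_i$ be the closed formula
$\psi_i[\varphi_0/X_0,\dots,\varphi_{i-1}/X_{i-1}]$. It unfolds to
$\bigvee_d\langle d\rangle\varphi_{\pi_d(i)}$. Finally put
\[
  \delta=\mu Y.\bigwedge_d[d]Y,\qquad
  \Gamma_K=\{\delta,\varphi_0,\dots,\varphi_{K-1}\}.
\]
Only $\psi_1$ contains more than one copy of its successor, and each $\psi_i$ has
boundedly many free variable occurrences, all of $X_0$ or $X_1$. So $\Gamma_K$
has $O(K^2)$ symbols.

\begin{theorem}
The sequent $\Gamma_K$ has a $K_\mu$-proof which is a cyclic tree of size $O(K)$.
Every cyclic tree proving it in $\JS$, $\Rs(K_\mu)$ or $\Ms(K_\mu)$ has size at
least $2^{((K-2)!-3)/2}$.
\end{theorem}
\begin{proof}
For the short proof, unfold each formula once and decompose the disjunctions and
conjunctions. On the branch containing $[d]\delta$, weaken away the diamonds of
the other actions and apply the modal rule. Its premise is $\Gamma_K$, so we
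return to the root. As in Section~\ref{sec:perm}, each infinite path has a thread
passing through $\varphi_0$ infinitely often. Since $X_0$ is the outermost
variable and is bound by $\nu$, the trace condition holds.

Now let $H$ be a cyclic tree proving $\Gamma_K$ in one of the three reset
systems. In the case of $\JS$, take the annotated formulas as trace values,
related by ancestry, with label $\alpha$ where the principal formula of the
$\nu$-rule is unfolded and $0$ elsewhere. The proof of
Proposition~\ref{p:anchored} for $\Rs(\RR)$ applies, with names as chips and
annotations as stacks. Indeed, only the $\nu$-rule extends an annotation. Also,
names are added only at the end of a control, so the prefix up to a name which
persists on a cycle is constant on that cycle. Thus $H$ is anchored in all three
cases. Non-zero labels occur only where $\varphi_0$ is unfolded, since $X_0$ is
the only $\nu$-variable and no variable subsumes it.

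Let \emph{cluster} $i$ consist of $\varphi_i$, its unfolding, and the iterated
disjuncts of that unfolding. Define the cluster of $\delta$ likewise with
conjuncts. Every formula of $H$ lies in a cluster, and the clusters are disjoint
because each $\pi_d$ is injective. A modal inference for $d$ moves traces from
cluster $i$ to cluster $\pi_d(i)$. The other inferences keep traces in their
cluster, and no trace enters or leaves the cluster of $\delta$. Between two
non-zero labels, a trace passes a modal inference from cluster $0$. By (A2),
applied twice, every cycle of $H$ therefore contains a modal inference.

Let $H'$ be the graph $H$ with trace values $\{0,\dots,K-1\}$ at every vertex.
Modal inferences for $d$ lie over the loop of $G^{\mathrm{perm}}_1$ belonging to
$d$, and all other edges are silent. Then $H'$ is anchored: given an anchor in
$H$, replace each set $S_v$ by the set of clusters it meets and double $s$. The
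cluster of $\delta$ is not met, by (A2).

Moreover $H'$ follows $G^{\mathrm{perm}}_1$. At an entry, the only formula from
the cluster of $\delta$ is $\delta$ itself. Given $d$, follow the proof, choosing
at each conjunction the conjunct that contains $[d]\delta$. There are no axioms,
as $\Gamma_K$ contains no literals, so we reach a modal inference. The only box
formula available for it is $[d]\delta$.

Lemma~\ref{l:perm} now gives a legible $D_{\{t\}}$-trap. A Hamilton path of
$D_{\{t\}}$ visits all $(K-2)!$ orbits of $\sigma$. It thus uses at least
$(K-2)!-1$ edges over $\theta$, and these are doubled. Lemma~\ref{l:count}
completes the proof.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have given a reset system for every trace condition covered by~\cite{LW},
together with bounds on the size of its proofs. For linearly ordered activation
algebras, the cost of making soundness local is the ordered Bell number of the
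width, up to a subexponential factor. Requiring a cyclic tree adds one further
exponential.

\paragraph{Discussion}

A deterministic automaton must classify all infinite paths, while a marking need
only certify one graph that is known to be valid. The universal sets of
Lemma~\ref{l:main} depend on that graph. This is why the upper bound does not
conflict with the optimality of determinisation~\cite{CZ}.

The lower bounds concern anchored systems and not every conceivable local
certificate. For example, a multiset order certifies $G_N^{\mathrm{perm}}$
without any unfolding. For $\Rs(\RR)$ we have proved only the lower bounds, and
we do not know whether that system attains them.

\paragraph{Related work}

The closest work is that of Leigh and Wehr~\cite{LW}, from which we take the
framework, the idea of a control and the shape of the cycle condition. They bound
the number of Safra boards by a sum of order $2^{O(K^2|\Aa|^2)}$, abbreviated
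there as $O(K!)$. By Theorem~\ref{t:lower}(b), the abbreviation cannot be read
literally. Dekker, Kloibhofer, Marti and Venema~\cite{DKMV} derive annotated
systems from a different determinisation procedure. Grotenhuis and
Otten~\cite{GO} refine reset proofs in order to translate abstract cyclic proofs
into inductive ones. We know of no earlier matching bounds on the size of reset
proofs.

Several ingredients come from automata theory. The pair $(S,C)$ is the breakpoint
construction of Miyano and Hayashi~\cite{MH}. The colour counter is used as in
the determinisation of generalised B\"uchi automata by Schewe and
Varghese~\cite{SV}. If Lemma~\ref{l:main} reset a mark only when $C'=S'$, its
recursion would essentially count Schewe's history trees~\cite{Sch}. Using
relations as letters follows Yan~\cite{Yan}, and passing to nested closed
components is familiar from memory bounds for games~\cite{DJW}.

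There is a parallel theory of ranking functions for size-change termination.
Lee~\cite{Lee} builds them from minima of maxima. Ben-Amram and Lee~\cite{BL}
give direct constructions for instances without fan-in or without fan-out, and
exponential lower bounds on ranking expressions. Ben-Amram~\cite{BA} treats all
instances by splitting cases on the ordering of the variables, so the ordered
Bell numbers appear there too. That case split inspects the values of the
variables and is not an unfolding of the graph. The assignment of ordinals in
Lemma~\ref{l:valid} is the standard completeness argument of this
theory~\cite{Lee,BA}.

\paragraph{Future work}

Three quantitative questions remain. The first is whether the factor
$K^{O(\sqrt K)}$ in Corollary~\ref{c:main} can be made polynomial. The second is
whether the sharp bound already holds when $n$ is polynomial in $K$. The third is
the exact constant for algebras with $m>1$, where our bounds are $B_m(K)$ from
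above and $B(K)K^{-O(\sqrt K)}$ from below.

\end{document}
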